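# An elementary proof of the scaling estimate for bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharuk and Gorbovickis proved that the $p/q$-bubble of a monotonic family of analytic circle diffeomorphisms has size $O(|\alpha-p/q|^{\xi}q^{-2})$ when $\alpha$ is of bounded type. Their proof rests on the hyperbolicity of renormalization. We give a short, self-contained proof from three elementary lemmas about periodic orbits. It uses neither renormalization nor linearization, and its constants are explicit. It also shows that bubbles have size $o(q^{-2})$ near every irrational number. In a separate complement we use the Herman–Yoccoz theorem to show that $\xi$ can be taken arbitrarily large.

## 1. Introduction

### Definitions

A *lift* is a $C^3$ map $F\colon\mathbb R\to\mathbb R$ with $F'>0$ and $F(x+1)=F(x)+1$. Its rotation number is $\operatorname{rot}F=\lim F^n(x)/n$. Fractions $p/q$ are in lowest terms, with $q\ge1$.

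Let $F$ be an analytic lift and let $y>0$. Following Arnold [A2, §27], glue the two sides of the annulus $\{0\le \operatorname{Im}z\le y\}/\mathbb Z$ by $x\mapsto F(x)+iy$. The result is a complex torus $\mathbb C/(\mathbb Z+\tau_y\mathbb Z)$, where the loops $[0,1]$ and $[0,F(0)+iy]$ correspond to $1$ and $\tau_y$. The *complex rotation number* of $F$ is
$$\tau(F)=\lim_{y\to0}\tau_y .$$
The limit exists by [BG].

A *monotonic family* is a family of analytic lifts $F_t$, with $t$ in a compact interval $I$, such that $F_t(x)$ is smooth in $(t,x)$ and $\partial_tF_t>0$. Its *$p/q$-bubble* is the set $\{\tau(F_t):\operatorname{rot}F_t=p/q\}$. We write
$$\Delta(p/q,R)=\{z:\ |z-p/q|^2\le 2R\operatorname{Im}z\}$$
for the closed disc of radius $R$ tangent to $\mathbb R$ from above at $p/q$.

An irrational number $\alpha=[a_0;a_1,a_2,\dots]$ has *type bounded by $k$* if $a_n\le k$ for all $n\ge1$. Let $p_n/q_n=[a_0;a_1,\dots,a_n]$ be its convergents. For $n\ge1$, let $J_n$ be the closed interval with endpoints $p_n/q_n$ and $p_{n+1}/q_{n+1}$, and put $J_0=\mathbb R$. These intervals are nested and shrink to $\alpha$, and $J_{n+2}$ lies in the interior of $J_n$.

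### Known results

Buff and Goncharuk [BG] proved that if $\operatorname{rot}F=p/q$, then $\tau(F)\in\Delta\big(p/q,\,V/(4\pi q^2)\big)$, where $V=\int_0^1|F''/F'|$. The order $q^{-2}$ is generically sharp as $p/q$ approaches a rational number [GG, §3]. Near numbers of bounded type, the Main Theorem of [GG] improves it.

**Theorem (Goncharuk–Gorbovickis).** *Let $\alpha$ have type bounded by $k$. Let $(F_t)$ be a monotonic family with $\operatorname{rot}F_{t_0}=\alpha$ at an interior point $t_0$ of $I$. Then every $p/q$-bubble lies in*
$$\Delta\big(p/q,\ c\,|\alpha-p/q|^{\xi}q^{-2}\big),$$
*where $\xi>0$ depends only on $k$, and $c$ depends on $\alpha$ and the family.*

They deduce this from a refined version [GG, §4], which gives the radius $c\Lambda^nq^{-2}$ for $p/q\in J_n$, with $\Lambda=\Lambda(k)<1$. They also show that one can take $\xi>1$ for the golden mean. They leave open the size of bubbles near numbers of unbounded type.

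Their proof is, to my knowledge, the only one in the literature. It combines the Buff–Goncharuk bound with four further ingredients:

1. the Herman–Yoccoz linearization theorem;
2. the hyperbolicity of a renormalization operator, due to Goncharuk and Yampolsky ([GY1]; see also [GY2]);
3. a transformation law for $\tau$ under renormalization;
4. an inclination lemma in a Banach space.

### What is new

We prove a stronger statement without any of these four ingredients. We also prove directly the one inequality of [BG] that we need. For a lift $F$, put
$$N(F)=\frac{\max|F'''|}{\min F'}+\max|(\log F')''| .$$

**Theorem A.** *Let $A>0$ and $C=A\exp\big(5A(1+e^{10A})\big)$. Let $F$ be an analytic lift with $N(F)\le A$ and $\operatorname{rot}F=p/q$. Let $\alpha$ be any irrational number.*

*(i) If $p/q\in J_n$, then $\tau(F)\in\Delta\big(p/q,\ C\,2^{-n/2}q^{-2}\big)$.*

*(ii) If $\alpha$ has type bounded by $k$, then*
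$$\tau(F)\in\Delta\big(p/q,\ C\,|\alpha-p/q|^{\xi}q^{-2}\big),\qquad \xi=\frac{\log2}{4\log(k+1)} .$$

In a monotonic family, $N(F_t)$ is bounded by compactness. Hence **(ii) contains the Goncharuk–Gorbovickis theorem, and (i) contains its refined version**, with the universal rate $\Lambda=2^{-1/2}$. The constant does not depend on $\alpha$, and monotonicity is not needed. Part (i) also shows that bubbles have size $o(q^{-2})$ as $p/q$ tends to any irrational number, including a Liouville number.

The proof has three steps.

- The position of $\tau(F)$ is controlled by the multiplier of a periodic orbit (§2).
- The multiplier is controlled by the longest gap of the orbit, and this gap has a neighbour of comparable length (§3).
- Two adjacent gaps fit inside one gap of an orbit two levels earlier in the continued fraction (§4). So the longest gap is nearly halved every two levels (§5).

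Beyond the definition of $\tau$, these sections use only calculus, basic facts about continued fractions, and the existence of a periodic orbit when the rotation number is rational.

Section 6 is a complement and is not needed for Theorem A. There we allow ingredient 1 and obtain the following result, which includes the golden-mean statement of [GG].

**Theorem B.** *The conclusion of the Goncharuk–Gorbovickis theorem holds for every Diophantine $\alpha$ and every $\xi>0$, with $c$ depending on $\alpha$, $\xi$ and the family.*

**Sources of the ideas.** Lemma 1 is due to Buff and Goncharuk [BG], who modelled it on Yoccoz's inequality. Its parabolic case is due to Lacroix (unpublished) and Goncharuk [G]. We keep the length–area method of [BG] but apply it directly in Arnold's torus, which avoids their auxiliary torus and linearizing charts. Transporting a cross-ratio from the shortest gap of a periodic orbit, and comparing orbits within the family $F+\omega$, are ideas from the Herman–Świątek theory of critical circle maps; see [S]. Related estimates for irrational rotation numbers are classical [H, Y, KT]. The changes of variable in §6 are the classical ones of [A1].

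### Cycles

Suppose $\operatorname{rot}F=p/q$. By Poincaré's theory there is a point $x$ with $F^q(x)=x+p$. For any such $x$, we call the set $\{F^l(x)+m:\ l,m\in\mathbb Z\}$ a *$p/q$-cycle* of $F$. List its points in increasing order as $(x_j)_{j\in\mathbb Z}$. Then
$$x_{j+q}=x_j+1,\qquad F(x_j)=x_{j+p}. \tag{1}$$
Indeed, the cycle has $q$ points modulo $1$, the increasing map $F$ shifts the index by a constant, and $F^q$ shifts it by $pq$.

The *gaps* of the cycle are the intervals $[x_j,x_{j+1}]$. Its *multiplier* is
$$\lambda=(F^q)'(x_0)=\prod_{j=1}^qF'(x_j).$$

## 2. The multiplier controls the bubble

**Lemma 1.** *If an analytic lift $F$ has a $p/q$-cycle with multiplier $\lambda$, then*
$$\tau(F)\in\Delta\Big(\frac pq,\ \frac{|\log\lambda|}{2\pi q^2}\Big).$$

*Proof.* The uniformizing map of Arnold's torus lifts to a holomorphic function $H$, depending on $y$, defined near the strip $0\le\operatorname{Im}z\le y$. It satisfies
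$$H(z+1)=H(z)+1,\qquad H(F(x)+iy)=H(x)+\tau_y\quad(x\in\mathbb R).$$
The integral of $|H'|^2$ over the annulus is the area $\operatorname{Im}\tau_y$ of the torus. We apply the length–area method to a band of closed polygonal curves near the cycle.

*The curves.* Put $b_j=F^j(x_0)$ and $\eta=\lambda-1$. The numbers
$$v_j=\sum_{l=0}^{q-1}(F^l)'(b_{j-l})$$
are positive and $q$-periodic in $j$. The chain rule gives
$$F'(b_{j-1})\,v_{j-1}=v_j+\eta. \tag{2}$$
In particular, $v_j+u\eta>0$ for $0\le u\le1$.

Fix $M>0$. For $|s|\le M$ and $0\le u\le1$, put
$$c_j(s)=b_j+ysv_j,\qquad \Phi_j(s,u)=(1-u)\,c_j(s)+u\,\big(F(c_{j-1}(s))+iy\big).$$
Since $c_q=c_0+p$, the following sum telescopes:
$$\sum_{j=1}^q\big[H(\Phi_j(s,1))-H(\Phi_j(s,0))\big]=\sum_{j=1}^q\big[H(c_{j-1})+\tau_y-H(c_j)\big]=q\tau_y-p. \tag{3}$$

Each $\Phi_j$ is injective, because $\operatorname{Im}\Phi_j=uy$ and $\operatorname{Re}\Phi_j$ is strictly increasing in $s$. Its image lies within $O(y)$ of $b_j$. The points $b_1,\dots,b_q$ are distinct modulo $1$, so for small $y$ the images of $\Phi_1,\dots,\Phi_q$ embed disjointly in the annulus.

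Let $D_j=y\,\partial_s\operatorname{Re}\Phi_j>0$ be the Jacobian of $\Phi_j$. By (2), as $y\to0$,
$$\partial_u\Phi_j=y\,\big(s\eta+i+o(1)\big),\qquad D_j=y^2\big(v_j+u\eta+o(1)\big),$$
uniformly in $(s,u)$. Hence, uniformly in $s$,
$$W_y(s):=\sum_{j=1}^q\int_0^1\frac{|\partial_u\Phi_j|^2}{D_j}\,du\ \longrightarrow\ (1+\eta^2s^2)L,\qquad\text{where } L=\sum_{j=1}^q\int_0^1\frac{du}{v_j+u\eta}.$$
Using (2) again,
$$\eta L=\sum_{j=1}^q\log\frac{F'(b_{j-1})v_{j-1}}{v_j}=\log\lambda .$$

*Length and area.* By (3) and the Cauchy–Schwarz inequality,
$$|q\tau_y-p|^2\le\Big(\sum_{j=1}^q\int_0^1|H'(\Phi_j)|\,|\partial_u\Phi_j|\,du\Big)^2\le W_y(s)\sum_{j=1}^q\int_0^1|H'(\Phi_j)|^2D_j\,du .$$
Divide by $W_y(s)$ and integrate in $s$. Since the images of the $\Phi_j$ are disjoint,
$$|q\tau_y-p|^2\int_{-M}^M\frac{ds}{W_y(s)}\le\operatorname{Im}\tau_y .$$
Letting $y\to0$ and writing $\tau=\tau(F)$, we get
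$$|q\tau-p|^2\int_{-M}^M\frac{ds}{1+\eta^2s^2}\le L\operatorname{Im}\tau .$$

Now let $M\to\infty$. If $\eta=0$, the integral diverges, so $\tau=p/q$. Otherwise the integral tends to $\pi/|\eta|$, so $\pi|q\tau-p|^2\le|\log\lambda|\operatorname{Im}\tau$. In both cases this is the claim. ∎

## 3. The longest gap

**Lemma 2.** *Let $F$ be a lift with $N(F)\le A$. Consider a $p/q$-cycle of $F$ with multiplier $\lambda$ whose longest gap has length $\delta$. Then:*

*(a) $|\log\lambda|\le A\delta$;*

*(b) some two adjacent gaps have total length at least $\delta\,(1+e^{-10A\delta})$.*

*Proof.* For all $a<b$,
$$\left|\log\frac{F(b)-F(a)}{b-a}-\frac{\log F'(a)+\log F'(b)}2\right|\le A(b-a)^2. \tag{4}$$
Indeed, by Taylor's formula at the midpoint, the two terms differ from $\log F'(\frac{a+b}2)$ by at most
$$\frac{(b-a)^2}{24}\cdot\frac{\max|F'''|}{\min F'}\qquad\text{and}\qquad\frac{(b-a)^2}{8}\max|(\log F')''|,$$
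respectively.

Let $\ell_j=x_{j+1}-x_j$. This sequence is $q$-periodic. Over one period, $\sum\ell_j=1$, and therefore $\sum\ell_j^2\le\delta$.

(a) Apply (4) to $[x_j,x_{j+1}]$ and sum over one period. The first terms are $\log(\ell_{j+p}/\ell_j)$, and they add up to $0$. The second terms add up to $\log\lambda$. Thus $|\log\lambda|\le A\sum\ell_j^2\le A\delta$.

(b) Consider the $q$-periodic sequence of cross-ratios
$$\chi_j=\frac{(x_{j+1}-x_{j-1})(x_{j+2}-x_j)}{(x_j-x_{j-1})(x_{j+2}-x_{j+1})}=\Big(1+\frac{\ell_j}{\ell_{j-1}}\Big)\Big(1+\frac{\ell_j}{\ell_{j+1}}\Big).$$
Apply (4) to the four differences in the first fraction. Each of the four points occurs once in the numerator and once in the denominator, so the values of $\log F'$ cancel. This leaves
$$|\log\chi_{j+p}-\log\chi_j|\le A\big[(\ell_{j-1}+\ell_j)^2+(\ell_j+\ell_{j+1})^2+\ell_{j-1}^2+\ell_{j+1}^2\big].$$
Over one period, the right-hand sides add up to at most $10A\sum\ell_j^2\le10A\delta$. The map $j\mapsto j+p$ runs through all residues modulo $q$. Hence any two of the numbers $\log\chi_j$ differ by at most $10A\delta$.

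At a shortest gap the cross-ratio is at most $4$. Therefore $\chi_j\le4e^{10A\delta}$ for every $j$. Choose $j$ with $\ell_j=\delta$, and let $\ell=\max(\ell_{j-1},\ell_{j+1})$. Then
$$4\delta/\ell\le(1+\delta/\ell)^2\le\chi_j\le4e^{10A\delta},$$
so $\ell\ge\delta e^{-10A\delta}$. ∎

## 4. Two gaps fit inside one

Fix an irrational $\alpha$, with convergents $p_n/q_n$ and intervals $J_n$ as in §1.

**Lemma 3.** *Let $n\ge1$ and $p/q\in J_{n+2}$. Any two adjacent gaps of a $p/q$-cycle of a lift $F$ lie in a single gap of a $p_n/q_n$-cycle of $F+\omega$, for some $\omega\in\mathbb R$.*

*Proof.* Put $m_l=pq_l-qp_l$. By (1),
$$F^{q_l}(x_j)-p_l=x_{j+m_l}.$$

Suppose first that $n$ is odd. Then
$$\frac{p_{n+1}}{q_{n+1}}<\frac pq<\frac{p_n}{q_n},\qquad p_nq_{n-1}-q_np_{n-1}=1 .$$
So $m_{n+1}\ge1$ and $m_n\le-1$. The recurrence for convergents gives
$$m_{n-1}=m_{n+1}-a_{n+1}m_n\ge2 .$$

Fix $j$. Since $m_n<0$, we have $F^{q_n}(x_j)<x_j+p_n$. By the intermediate value theorem there is $\omega>0$ such that $G=F+\omega$ satisfies $G^{q_n}(x_j)=x_j+p_n$. Thus $x_j$ lies on a $p_n/q_n$-cycle of $G$.

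On this cycle, the map $G^{q_{n-1}}-p_{n-1}$ shifts the index by $p_nq_{n-1}-q_np_{n-1}=1$. So the next point of the cycle after $x_j$ is
$$G^{q_{n-1}}(x_j)-p_{n-1}\ \ge\ F^{q_{n-1}}(x_j)-p_{n-1}=x_{j+m_{n-1}}\ \ge\ x_{j+2}.$$
Hence $[x_j,x_{j+2}]$ lies in one gap of the cycle of $G$.

If $n$ is even, all the signs are reversed. We have $m_n\ge1$, $m_{n-1}\le-2$ and $\omega<0$, and the point preceding $x_j$ on the cycle of $G$ is $G^{q_{n-1}}(x_j)-p_{n-1}\le x_{j-2}$. Hence $[x_{j-2},x_j]$ lies in one gap. ∎

## 5. Proof of Theorem A

Let $\delta_n\le1$ be the supremum of the gap lengths over all cycles with rotation number in $J_n$ of all lifts with $N\le A$.

Let $n\ge1$. Take a cycle of such a lift with rotation number in $J_{n+2}$, and let $\delta$ be the length of its longest gap. Adding a constant to a lift does not change $N$, and $p_n/q_n\in J_n$. So Lemmas 2(b) and 3 give $\delta(1+e^{-10A\delta})\le\delta_n$. In particular $\delta\le\delta_n$, and therefore
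$$\delta_{n+2}\le\frac{\delta_n}{1+e^{-10A\delta_n}}\qquad(n\ge1). \tag{5}$$

We use (5) twice. First, it gives $\delta_{n+2}\le\delta_n/(1+e^{-10A})$. Summing a geometric series, each of $\delta_1+\delta_3+\cdots$ and $\delta_2+\delta_4+\cdots$ is at most $S=1+e^{10A}$.

Second, since $1+e^{-2u}\ge2e^{-u}$, it gives $\delta_{n+2}\le\frac12e^{5A\delta_n}\delta_n$. Iterating from $\delta_1$ or $\delta_2$, we obtain
$$\delta_n\le2e^{5AS}\,2^{-n/2}.$$
This also holds trivially for $n=0$.

Now let $F$ be as in the theorem, with $p/q\in J_n$. By Lemmas 1 and 2(a), $\tau(F)\in\Delta(p/q,R)$, where
$$R=\frac{A\delta_n}{2\pi q^2}\le\frac C\pi\,2^{-n/2}q^{-2}. \tag{6}$$
This proves (i).

For (ii), let $n\ge0$ be the largest index with $p/q\in J_n$. The interval $J_{n+1}$ contains $\alpha$ but not $p/q$, and its endpoint nearest to $\alpha$ is $p_{n+2}/q_{n+2}$. Since $q_l\le(k+1)^l$ for all $l$,
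$$\Big|\alpha-\frac pq\Big|\ge\Big|\alpha-\frac{p_{n+2}}{q_{n+2}}\Big|\ge\frac1{2q_{n+2}q_{n+3}}\ge(k+1)^{-2n-6}.$$
As $(k+1)^{\xi}=2^{1/4}$, this gives $2^{-n/2}\le2^{3/2}|\alpha-p/q|^\xi$. Substituting into (6) and using $2^{3/2}<\pi$ proves (ii). ∎

This completes the proof of the Goncharuk–Gorbovickis theorem.

## 6. Complement: every exponent works

A number $\alpha$ is *Diophantine* if there are $\gamma,\nu>0$ with $|\alpha-p/q|\ge\gamma q^{-\nu}$ for all $p/q$. Numbers of bounded type are Diophantine. In this section only, we use the following result.

**Herman–Yoccoz theorem** [H, Y]. *If a $C^\infty$ lift $F$ has Diophantine rotation number $\alpha$, then $h\circ F\circ h^{-1}(x)=x+\alpha$ for some $C^\infty$ lift $h$.*

*Proof of Theorem B.* Assume $t_0=0$. Let $h$ linearize $F_0$, and put $G_t=h\circ F_t\circ h^{-1}$. Then $G_0(x)=x+\alpha$, and $\partial_tG_t\ge\kappa$ for some $\kappa>0$ by compactness. So $G_t(x)\ge x+\alpha+\kappa t$ for $t\ge0$, and the reverse inequality holds for $t\le0$. Consequently
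$$\kappa|t|\le|\operatorname{rot}F_t-\alpha|. \tag{7}$$

Write $O(t^m)$ for $t^m$ times a function that is smooth in $(t,x)$ and $1$-periodic in $x$, for $t$ near $0$. We claim that for each $m\ge1$, a further conjugation by a smooth family of lifts brings $G_t$, for small $t$, to the form
$$G_t(x)=x+\beta(t)+O(t^m), \tag{8}$$
where $\beta$ is a polynomial with $\beta(0)=\alpha$.

For $m=1$ this already holds. Suppose it holds for $m$, and write the remainder as $t^mr(x)+O(t^{m+1})$. Let $\hat r_l$ be the Fourier coefficients of $r$. Since $\alpha$ is Diophantine, the series
$$w(x)=\sum_{l\ne0}\frac{\hat r_l\,e^{2\pi ilx}}{1-e^{2\pi il\alpha}}$$
defines a smooth real function, and $w(x)-w(x+\alpha)=r(x)-\hat r_0$. For small $t$, the map $h_t(x)=x+t^mw(x)$ is a lift, and
$$\begin{aligned}h_t(G_t(x))&=x+\beta(t)+t^m\big(r(x)+w(x+\alpha)\big)+O(t^{m+1})\\&=h_t(x)+\beta(t)+\hat r_0t^m+O(t^{m+1}).\end{aligned}$$
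So $h_t\circ G_t\circ h_t^{-1}$ has the form (8) with $m+1$ in place of $m$. This proves the claim.

Fix an integer $m\ge\xi$. By (8), there is a constant $K$ with $N(G_t)\le K|t|^m$ for small $t$. Smooth conjugacies preserve multipliers. So for small $t$, Lemma 2(a) shows that every cycle of $F_t$ satisfies
$$|\log\lambda|\le K|t|^m .$$
After increasing $K$, this holds for all $t\in I$, because $|\log\lambda|\le\max_IN(F_t)$ in any case.

If $\operatorname{rot}F_t=p/q$, then (7) gives $|\log\lambda|\le K\kappa^{-m}|\alpha-p/q|^m$. Since $\operatorname{rot}F_t$ is bounded on $I$, this is at most a constant times $|\alpha-p/q|^\xi$. Lemma 1, applied to $F_t$, finishes the proof. ∎

## References

[A1] V. I. Arnold, *Small denominators. I. Mapping the circle onto itself*, Izv. Akad. Nauk SSSR Ser. Mat. 25 (1961), 21–86.

[A2] V. I. Arnold, *Geometrical Methods in the Theory of Ordinary Differential Equations*, Grundlehren der mathematischen Wissenschaften 250, Springer, 1983.

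[BG] X. Buff and N. Goncharuk, *Complex rotation numbers*, J. Mod. Dyn. 9 (2015), 169–190; arXiv:1308.3510.

[G] N. Goncharuk, *Rotation numbers and moduli of elliptic curves*, Funct. Anal. Appl. 46 (2012), 11–25.

[GG] N. Goncharuk and I. Gorbovickis, *Renormalization and scaling of bubbles*, arXiv:2312.11308.

[GY1] N. Goncharuk and M. Yampolsky, *Analytic linearization of conformal maps of the annulus*, Adv. Math. 409 (2022), 108636.

[GY2] N. Goncharuk and M. Yampolsky, *Rotation domains for maps of bounded type*, arXiv:2605.20376.

[H] M. R. Herman, *Sur la conjugaison différentiable des difféomorphismes du cercle à des rotations*, Publ. Math. IHÉS 49 (1979), 5–233.

[KT] K. Khanin and A. Teplinsky, *Herman's theory revisited*, Invent. Math. 178 (2009), 333–344; arXiv:0707.0075.

[S] G. Świątek, *Rational rotation numbers for maps of the circle*, Comm. Math. Phys. 119 (1988), 109–128.

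[Y] J.-C. Yoccoz, *Conjugaison différentiable des difféomorphismes du cercle dont le nombre de rotation vérifie une condition diophantienne*, Ann. Sci. École Norm. Sup. (4) 17 (1984), 333–359.
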